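\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{Genera of Modular Curves}
\author{Claude}
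\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\Gamma$ be the modular curve attached to a congruence subgroup $\Gamma$ of $\SL_2(\ZZ)$. We ask which integers occur as the genus of some $X_\Gamma$, and show that almost none do. The number of such integers up to $x$ is
\[
\frac{x}{\log x}\exp\big((\kappa+o(1))(\log\log\log x)^2\big),
\]
where $\kappa=0.8178\ldots$ is the Maier--Pomerance constant. To this precision, arbitrary congruence subgroups produce no more genera than the groups $\Gamma_0(N)$. The proof compares $\Gamma$ with a product of local groups having the same index and the same number of cusps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\SL_2(\ZZ)$ be a congruence subgroup and $X_\Gamma$ the corresponding compact modular curve. We may assume $-1\in\Gamma$. Write $M$ for the index of $\Gamma$, $c$ for the number of cusps, and $e_2,e_3$ for the numbers of elliptic points of orders $2$ and $3$. The genus $g$ of $X_\Gamma$ satisfies
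\begin{equation}\label{eq:genus}
12(g-1)=M-3e_2-4e_3-6c.
\end{equation}
Each genus occurs for only finitely many $\Gamma$. This was shown by Dennin \cite{De}; Cox and Parry \cite{CP} bounded the level in terms of the genus, and Zograf \cite{Zo} proved that
\begin{equation}\label{eq:zograf}
M\le 128(g+1).
\end{equation}
Cummins and Pauli \cite{CuP} have listed the groups with $g\le24$.

In this paper we study the opposite question: does every genus occur? One reason to ask comes from finite fields. Reductions of modular curves have, asymptotically, the largest possible number of $\FF_{p^2}$-points for their genus \cite{Ih,TVZ}. Following a question of Serre, Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{E} raised the possibility that there are equally good curves in every large genus, and modular curves are the first place to look for them.

For the curves $X_0(N)$, the question was answered by Csirik, Wetherell and Zieve \cite{CWZ}. They showed that the genera have density zero, and counted them by comparison with the values of a multiplicative function. This is possible because for $\Gamma_0(N)$ each of $M,e_2,e_3,c$ is multiplicative in $N$.

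General congruence subgroups differ in two ways. There are far more of them: the number of index at most $x$ exceeds $x^{b\log x/\log\log x}$ for some $b>0$ and all large $x$ \cite{Lu}. Moreover, the conditions imposed at different primes can be linked, and then $e_2$ and $e_3$ are no longer multiplicative; see Example~\ref{ex:91}. We know of no earlier result excluding even one integer from the set of genera. We will prove that almost all integers are excluded.

\begin{thm}\label{thm:main}
Let $\mathcal N(x)$ be the number of integers $g\le x$ which are the genus of $X_\Gamma$ for some congruence subgroup $\Gamma\subset\SL_2(\ZZ)$. Then as $x\to\infty$,
\[
\mathcal N(x)=\frac{x}{\log x}\exp\big((\kappa+o(1))(\log\log\log x)^2\big),
\]
where $\kappa=0.8178\ldots$ is the constant of Fact~\ref{fact:ford}.
\end{thm}

\begin{cor}\label{cor:density}
The genera of the modular curves $X_\Gamma$ form a set of natural density zero.
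\end{cor}

The new part of Theorem~\ref{thm:main} is the upper bound. The lower bound comes from the curves $X_0(N)$ studied in \cite{CWZ}, and we include its short proof.

\begin{remark}
Corollary~\ref{cor:density} shows that good reductions of the curves $X_\Gamma$, and their twists, cannot supply the curves sought in \cite{E}. It does not decide whether such curves exist. We also make no claim about Shimura curves or Atkin--Lehner quotients; Remark~\ref{rmk:AL} explains why our method fails for the latter.
\end{remark}

\subsection{Outline of the Proof}

Let $H$ be the closure of $\Gamma$ in $\SL_2(\widehat\ZZ)$. In \S\ref{sec:filter} we filter $H$ by the primes, in increasing order. The product of the graded pieces has the same index and the same number of cusps as $H$. Thus the only terms of \eqref{eq:genus} which are not determined locally are $e_2$ and $e_3$, and for these we obtain a local upper bound and a divisibility.

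The primes in the level are of two kinds. A \emph{light} prime $\ell$ behaves like a prime in the level of $\Gamma_0(N)$ with $N$ squarefree. A \emph{heavy} prime contributes at least about $\ell^2$ to the index. The calculations of \S\ref{sec:local} show that it contributes at most about $1/\ell$ to the ratios $e_r/M$ and $c/M$, with a further saving in $e_r/M$ when its contribution to the index is larger than necessary.

In \S\ref{sec:bounds} we divide the groups into three classes. If the level has many prime factors, or the index is much larger than necessary, the local estimates leave few possible genera. Among the other groups, those with a large product of heavy primes are so few that we can count them up to conjugacy. The remaining groups are close to $\Gamma_0(B)$ with $B$ squarefree. To treat them we need a weighted count of the integers $\prod_{\ell\mid B}(\ell+1)$, which is proved in \S\ref{sec:tools}.

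Throughout, $C$ denotes an absolute constant which may change from line to line. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity, and $\log_3x=\log\log\log x$. For squarefree $B$ we put $\psi(B)=\prod_{\ell\mid B}(\ell+1)$.

\section{Filtering by Primes}\label{sec:filter}

Let $G=\SL_2(\widehat\ZZ)=\prod_\ell G_\ell$ with $G_\ell=\SL_2(\ZZ_\ell)$, and let $H\subset G$ be the closure of $\Gamma$. Set
\[
\tau=\mat1101,\qquad s_2=\mat0{-1}10,\qquad s_3=\mat0{-1}11 .
\]
By strong approximation, $\SL_2(\ZZ)/\Gamma=G/H$. This set has $M$ elements, $s_r$ has $e_r$ fixed points on it, and $\tau$ has $c$ orbits. In particular the genus depends only on the conjugacy class of $H$ in $G$.

We treat the primes $2$ and $3$ together, setting $G_*=G_2\times G_3$. A \emph{block} is either the symbol $*$ or a prime $\ell\ge5$. The blocks are ordered by size, with $*$ first, and $G_{\le\ell}$ and $G_{<\ell}$ denote the corresponding partial products. All probabilities refer to Haar measure.

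\begin{defn}
Let $K$ be an open subgroup of $G_\ell$, where $\ell$ is a prime or $*$. Let $m(K)$ be its index and $c(K)$ the number of orbits of $\tau$ on $G_\ell/K$. Define
\[
\gamma(K)=\frac{c(K)}{m(K)},\qquad
\mu(K)=\max_{r\in\{2,3\}}\ \max_{h\in G_\ell}\ \Pr_{\xi\in G_\ell}\big[\xi^{-1}s_r\xi\in hK\big].
\]
For a block $\ell$, put $K_\ell=\pr_\ell(H\cap G_{\le\ell})$, and write $m_\ell,c_\ell,\gamma_\ell,\mu_\ell$ for the invariants of $K_\ell$.
\end{defn}

Note that $\gamma(K)$ is the average of $1/w(\xi)$, where the \emph{width} $w(\xi)$ is the least $n\geq 1$ with $\xi^{-1}\tau^n\xi\in K$. Part (ii) of the next lemma uses an observation familiar from Serre's work on Galois images \cite[Chapter IV]{Se1}.

\begin{lem}\label{lem:filter}
With notation as above:
\begin{enumerate}
\item $M=\prod_\ell m_\ell$, and $\pr_\ell(H)$ normalizes $K_\ell$.
\item For $\ell\ge5$, every pro-$\ell$ subgroup of $K_\ell$ is contained in $H$.
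\item $c=\prod_\ell c_\ell$.
\item $e_r\le M\prod_\ell\mu_\ell$ for $r=2,3$.
\end{enumerate}
The products are taken over all blocks.
\end{lem}

\begin{proof}
The groups $H\cap G_{\le\ell}$ are normal in $H$ with successive quotients $K_\ell$, which gives (i).

By Goursat's lemma, $K_\ell/(H\cap G_\ell)$ is a quotient of a closed subgroup of $G_{<\ell}$. If $\ell\ge5$ and $p<\ell$ is prime, then $\ell\nmid p(p^2-1)$. The quotient therefore has order prime to $\ell$, and (ii) follows.

For $\xi\in G$, the set of $n\in\widehat\ZZ$ with $\xi^{-1}\tau^n\xi\in H$ is a closed subgroup. It is thus the product of its intersections with the groups $\ZZ_p$. Together with (ii), this shows that the width of $\xi$ for $H$ is the product of the widths of its components for the $K_\ell$. Averaging gives $c/M=\prod\gamma_\ell$, which is (iii).

Finally, $e_r/M$ is the probability that $\xi^{-1}s_r\xi\in H$. Once the components of an element of $H$ at the blocks larger than $\ell$ are given, its component at $\ell$ is confined to one coset of $K_\ell$. Reveal the components of $\xi$ in decreasing order, starting above the level of $H$. This gives (iv).
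\end{proof}

We will use the following description of local subgroups, due to Serre \cite[IV.3.4]{Se1} and Dickson; for the latter see \cite[\S2]{Se2}.

\begin{fact}\label{fact:dickson}
Let $\ell\ge5$ and let $K$ be a proper open subgroup of $G_\ell$. Then its image $\overline K$ in $\SL_2(\FF_\ell)$ is a proper subgroup. If $\ell$ divides $|\overline K|$, then $\overline K$ lies in a Borel subgroup. Otherwise $|\overline K|\le120$, or $\overline K$ lies in the normalizer of a Cartan subgroup. Such a normalizer has order $2(\ell\pm1)$.
\end{fact}

\begin{defn}
For $\ell\ge5$, a proper open subgroup $K\subset G_\ell$ is \emph{heavy} if $\ell\mid m(K)$, and \emph{light} otherwise. If $K_\ell\ne G_\ell$, we call $\ell$ heavy or light according to the type of $K_\ell$. Let $P$ be the product of the heavy primes and $B$ the product of the light primes, and put $j=\omega(P)$ and $k=\omega(B)$.
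\end{defn}

Let $I\subset G_\ell$ be the group of matrices which are upper triangular modulo $\ell$, and $I^1$ its Sylow pro-$\ell$ subgroup. By Fact~\ref{fact:dickson}, a light subgroup is conjugate to a group between $I^1$ and $I$, and the normalizer of such a group is $I$. The width is $1$ with probability $1/(\ell+1)$, and is $\ell$ otherwise. So for a light prime we have
\begin{equation}\label{eq:light}
m_\ell=(\ell+1)t_\ell,\qquad c_\ell=2t_\ell,\qquad\text{where } t_\ell\mid\ell-1 .
\end{equation}

\begin{lem}\label{lem:divides}
The integer $t=\prod_{\ell\mid B}t_\ell$ divides $e_2$ and $e_3$.
\end{lem}

\begin{proof}
For $\ell\mid B$ let $I_\ell$ be the normalizer of $K_\ell$, and let $N=\prod_{\ell\mid B}I_\ell$. Then $\pr_\ell(H)\subset I_\ell$. The commutator subgroup of $I_\ell$ is a pro-$\ell$ subgroup of $K_\ell$, so it lies in $H$. Hence $N$ normalizes $H$, and $N/(N\cap H)$ acts freely on $G/H$ on the right, commuting with $s_r$. Its order therefore divides $e_r$. That order is the product of the indices $[I_\ell:\pr_\ell(N\cap H\cap G_{\le\ell})]$, and the factor at $\ell$ is divisible by $[I_\ell:K_\ell]=t_\ell$.
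\end{proof}

\section{Local Calculations}\label{sec:local}

Fix a prime $\ell$ and an open subgroup $K\subset G_\ell$, and write $m,\gamma,\mu$ for its invariants. Estimates for fixed points which save some power of the level are known for general reductive groups \cite{FL}. We need the saving $1/\ell$ exactly, and so give direct proofs. Throughout, $\delta=1/72$.

Let $G(i)$ be the kernel of reduction modulo $\ell^i$ on $G_\ell$. The \emph{depth} $a$ of $K$ is the least integer with $G(a)\subset K$. Let $\g=\mathfrak{sl}_2(\ZZ_\ell)$ and $\bar\g=\g/\ell\g$. For $i\ge1$, let $V_i$ be the image of $K\cap G(i)$ in $G(i)/G(i+1)=\bar\g$. Taking commutators shows $[V_i,V_i]\subset V_{2i}$. Taking $\ell$-th powers shows $V_i\subset V_{i+1}$, except possibly when $(\ell,i)=(2,1)$. With the same exception, it follows that $V_i\ne\bar\g$ if and only if $i<a$. In particular,
\begin{equation}\label{eq:depth}
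\ell^{a-2}\le m\le\ell^{3a}.
\end{equation}

Suppose $K$ is heavy. Then $m=\ell^b(\ell^2-1)/n$, where $b\ge1$ and $n$ is the prime-to-$\ell$ part of $|\overline K|$. We call $u=m/\ell^2$ the \emph{excess} of $K$. By Fact~\ref{fact:dickson}, one of the following holds:
\begin{equation}\label{eq:excess}
\begin{aligned}
&n=2(\ell\pm1)/d\ \text{ for a positive integer } d, &&\text{and}\quad u\ge\ell^{b-1}d/3;\\
&n\le120, &&\text{and}\quad u\ge\ell^{b}/125.
\end{aligned}
\end{equation}
In both cases $u\ge1/25$.

\subsection{Elliptic Points}

\begin{lem}\label{lem:mu}
Let $\ell\ge5$. If $K$ is light then $\mu\le3/(\ell+1)$. If $K$ is heavy then $\mu\le C\ell^{-1}u^{-\delta}$.
\end{lem}

\begin{proof}
Put $s=\xi^{-1}s_r\xi$. Its reduction $\bar s$ is uniformly distributed over a conjugacy class with at least $\ell(\ell-1)$ elements. At most $2\ell$ elements of $\SL_2(\FF_\ell)$ have a given trace and carry one given line to another. So if $\overline K$ lies in a Borel subgroup, then $\Pr[\bar s\in \bar h\overline K]\le2/(\ell-1)$. This settles the light case. By Fact~\ref{fact:dickson}, it also shows that $\Pr[\bar s\in \bar h\overline K]\le C/\ell$ for every proper $K$.

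If $K$ is heavy of depth $1$, then
\[
\mu\le\frac{|\overline K|}{\ell(\ell-1)}=\frac{\ell+1}{m}\le\frac{2}{\ell u},
\]
which suffices. So suppose $a\ge2$.

Conjugation by $\bar s$ is a semisimple automorphism of $\bar\g$ whose fixed space is a line. Let $\mathfrak p_{\bar s}$ be the image of $X\mapsto X-\bar s^{-1}X\bar s$. It is the plane orthogonal to this line for the trace form, and $[\mathfrak p_{\bar s},\mathfrak p_{\bar s}]$ is the line itself. Condition on $\xi$ modulo $\ell^i$, where $1\le i<a$. Then $s$ modulo $\ell^{i+1}$ is uniformly distributed over a set $s_0(1+\ell^i\mathfrak p_{\bar s})$. The elements of $s_0G(i)/G(i+1)$ lying in the image of $hK$ form at most one coset of $V_i$. Hence the conditional probability that $s\in hKG(i+1)$ is at most $1/\ell$, unless $\mathfrak p_{\bar s}\subset V_i$.

In the exceptional case we have $\mathfrak p_{\bar s}=V_{a-1}$, which leaves at most two possibilities for $\bar s$. We also have $V_{2i}\supset\mathfrak p_{\bar s}+[\mathfrak p_{\bar s},\mathfrak p_{\bar s}]=\bar\g$, so that $i\ge a/2$. Treating these two values of $\bar s$ separately, we obtain
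\[
\mu\le C\ell^{-1}\ell^{-(a-1)}+C\ell^{-2}\ell^{-(a/2-1)}\le C\ell^{-1-a/2}\le C\ell^{-1}m^{-1/6}.\qedhere
\]
\end{proof}

\subsection{Cusps}

Let $\ell$ be any prime, and suppose $a\ge2$. Put $\nu=\lfloor a/2\rfloor$ and $i=a-\nu$. The map $1+\ell^iX\mapsto X$ identifies $G(i)/G(a)$ with $\g/\ell^\nu\g$, and the image of $K\cap G(i)$ does not contain $\ell^{\nu-1}\g$. So there is a linear form $\lambda:\g\to\ZZ_\ell$, nonzero modulo $\ell$, such that
\begin{equation}\label{eq:lambda}
\lambda \text{ vanishes modulo $\ell^\nu$ on the image of } K\cap G(i).
\end{equation}
The conjugates of $\tau$ are the matrices $1+N_v$, where $v=(x,y)$ is a primitive vector and $N_v=\mat{-xy}{x^2}{-y^2}{xy}$. The width depends only on the class of $v$ in $\PP^1(\ZZ_\ell)$, and we denote it by $w(v)$.

\begin{lem}\label{lem:gammacrude}
For every prime $\ell$ we have $\gamma\le3\ell^{-(a-1)/4}$.
\end{lem}

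\begin{proof}
We may assume $a\ge2$. The binary quadratic form $Q(v)=\lambda(N_v)$ is nonzero modulo $\ell$. If $w(v)\le\ell^i$, then $Q(v)\equiv0\pmod{\ell^\nu}$. Put $e=\lceil\nu/2\rceil$. If this congruence had three solutions which were distinct in $\PP^1(\ZZ/\ell^e)$, then Lagrange interpolation would show that $\ell^{\nu-2(e-1)}$ divides $Q$, a contradiction. So the solutions have measure at most $2\ell^{-e}$, and $\gamma\le\ell^{-i}+2\ell^{-e}\le3\ell^{-\nu/2}$.
\end{proof}

Let $I_2\subset G_\ell$ be the group of matrices which are upper triangular modulo $\ell^2$, and let $J=I_2\cap I^1$ be its Sylow pro-$\ell$ subgroup.

\begin{lem}\label{lem:gamma}
Let $\ell\ge5$ and let $K$ be heavy. Then either $\gamma=1/\ell$ or $\gamma\le C\ell^{-1}m^{-\delta}$.
\end{lem}

\begin{proof}
If $a=1$, then $\ell\nmid|\overline K|$ and every width is $\ell$. If $a\ge6$, then $(a-1)/4\ge1+a/24$, and we use Lemma~\ref{lem:gammacrude} and \eqref{eq:depth}. For $2\le a\le5$ it is enough to show that $\gamma=1/\ell$ or $\gamma\le5\ell^{-2}$.

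As $V_1\ne\bar\g$, it contains at most two nilpotent lines. Hence $\Pr[w\le\ell]\le2/\ell$. If the points of width $1$ lie in at most two classes modulo $\ell^2$, we obtain $\gamma\le2\ell^{-2}+2\ell^{-2}+\ell^{-2}$.

Suppose instead that they meet three classes modulo $\ell^2$. They all agree modulo $\ell$, because $\overline K$ is proper. After conjugating, they include three points $(1,\ell x)$ with the values of $x$ distinct modulo $\ell$. The corresponding elements $1+N_v$ lie in $K\cap J$. Under the homomorphism
\[
J\to\FF_\ell^3,\qquad (h_{pq})\mapsto\big(h_{12},\ (h_{11}-1)/\ell,\ h_{21}/\ell^2\big),
\]
they map to the vectors $(1,-x,-x^2)$, which span $\FF_\ell^3$. The pro-$\ell$ group $J$ is topologically generated by three elements, so the kernel of this homomorphism is its Frattini subgroup. Therefore $J\subset K$. Since $K$ is heavy and $[I^1:J]=\ell$, the group $J$ is the unique Sylow pro-$\ell$ subgroup of $K$. Thus $K$ and $I_2$ contain the same unipotent elements, and $\gamma=\gamma(I_2)=1/\ell$.
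\end{proof}

\subsection{The Primes 2 and 3}

\begin{lem}\label{lem:star}
If $K$ is an open subgroup of $G_*$, then $\gamma(K)$ and $\mu(K)$ are at most $Cm(K)^{-\delta}$.
\end{lem}

\begin{proof}
For some $\ell\in\{2,3\}$, the group $K'=K\cap G_\ell$ has index at least $m(K)^{1/2}$ in $G_\ell$. Conditioning on the other component shows that $\gamma(K)\le\gamma(K')$ and $\mu(K)\le\mu(K')$. Let $a$ be the depth of $K'$. By \eqref{eq:depth} and Lemma~\ref{lem:gammacrude}, it suffices to prove $\mu(K')\le C\ell^{-a/4}$. We may assume $a$ is large.

Take $\lambda,\nu,i$ as in \eqref{eq:lambda} for $K'$, and put $e=\lceil\nu/2\rceil$. Write $\lambda(X)=\tr(AX)$, where $A$ is an integral matrix which is not scalar modulo $\ell$. Condition on $\xi$ modulo $\ell^i$. Then $s=\xi^{-1}s_r\xi$ is congruent modulo $\ell^a$ to $s_0(1+\ell^i(X-s_0^{-1}Xs_0))$, with $s_0$ fixed and $X\in\g$ uniformly distributed. The condition $s\in hK'$ determines
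\[
\tr\big((A-s_0As_0^{-1})X\big) \bmod \ell^\nu .
\]
So it has probability at most $\ell^{-\nu/2}$, unless $A-s_0As_0^{-1}$ is scalar modulo $\ell^e$.

In the exceptional case, taking traces shows that $s_0$ commutes with $A$ modulo $\ell^{e-1}$. It is then of the form $\alpha+\beta A$ modulo $\ell^{e-1}$. Its trace is known, so there are at most $2\ell^{e-1}$ possibilities. The centralizer of $s_r$ in $\SL_2(\ZZ/\ell^{e-1})$ consists of the elements of norm one in $(\ZZ/\ell^{e-1})[s_r]$, and has order at most $C\ell^{e-1}$. The conjugacy class thus has at least $\ell^{2(e-1)}/C$ elements, and the exceptional case has probability at most $C\ell^{-e}$.
\end{proof}

\subsection{Heavy Subgroups of Small Excess}

\begin{lem}\label{lem:small}
Let $\ell\ge5$ and let $K$ be heavy with $u<\ell/125$. After conjugation, the normalizer of $K$ is contained in a group $D$ which is either $I_2$ or the preimage of the normalizer of a split or non-split Cartan subgroup. Moreover $K$ contains the Sylow pro-$\ell$ subgroup $D^1$ of $D$.
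\end{lem}

In each case $D^1$ is normal in $D$, the quotient $D/D^1$ has a cyclic subgroup of index at most $2$, and $[G_\ell:D]\ge\ell^2/3$.

\begin{proof}
By \eqref{eq:excess} we have $b=1$ and $n>120$. Suppose first that $\ell\nmid|\overline K|$. Then $a=1$, and $\overline K$ normalizes a Cartan subgroup $T$. The squares in $\overline K$ generate a non-central subgroup of $T$, and the centralizer of this subgroup is $T$. So the normalizer of $\overline K$ normalizes $T$.

Otherwise we may assume $K\subset I$. Since $b=1$, the depth is $2$ and $V_1$ is a plane. It is stable under the upper unipotent subgroup, and so is the plane of upper triangular matrices. Thus $K$ contains the kernel of
\[
I^1\to\FF_\ell^2,\qquad (h_{pq})\mapsto(h_{12},\ h_{21}/\ell),
\]
and the image of $K\cap I^1$ is a line on which the first coordinate is nonzero. The group $K$ contains an element $\zeta$ of order $n$, which we may take to be diagonal after conjugating in $I$. As $n>4$, it acts on the two coordinates with different eigenvalues. The line is therefore the first axis, and $K=J\langle\zeta\rangle$. The normalizer of $K$ lies in $I$, and in $I/J\simeq\FF_\ell\rtimes\FF_\ell^\times$ the normalizer of $\langle\zeta\rangle$ is $\FF_\ell^\times$. Hence the normalizer of $K$ is $I_2$.
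\end{proof}

\section{Tools for Counting}\label{sec:tools}

\subsection{Sums over Local Indices}

\begin{defn}
The \emph{profile} of $H$ is the tuple $\m=(m_*,(m_\ell)_{\ell\mid P})$. It determines $P$ and $j$. From now on we write
\[
y=m_*\prod_{\ell\mid P}m_\ell,\qquad u=\frac{y}{P^2}=m_*\prod_{\ell\mid P}u_\ell ,
\]
where $u_\ell$ is the excess of $K_\ell$. Thus $M=y\,t\,\psi(B)$ and $u\ge25^{-j}$.
\end{defn}

\begin{lem}\label{lem:sums}
Fix $A\ge1$ and $0<\theta\le1$. For large $z$,
\[
\sum_{\m}\frac{A^{j}}{P\,u^{\theta}}\le(\log z)^{O(1)}
\qquad\text{and}\qquad
\sum_{B,\,(t_\ell)}\frac{A^{k}}{B\,t^{\theta}}\le(\log z)^{O(1)} .
\]
The sums run over the possible profiles, and the possible data \eqref{eq:light}, which involve only primes up to $z$.
\end{lem}

\begin{proof}
Put $f(\ell)=\sum_{d\mid\ell-1}d^{-\theta}+\sum_{d\mid\ell+1}d^{-\theta}$. By \eqref{eq:excess}, the sum of $u_\ell^{-\theta}$ over the possible values of $m_\ell$ is $O(f(\ell))$. The sum of $t_\ell^{-\theta}$ is at most $f(\ell)$. The sum of $m_*^{-\theta}$ converges, since $m_*$ has no prime factors other than $2$ and $3$. So both sums are $\ll\prod_{\ell\le z}(1+O(f(\ell)/\ell))$.

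By the Brun--Titchmarsh inequality, the primes $\ell\le z$ with $\ell\equiv\pm1\pmod d$ have reciprocal sum $O(\log\log z/\varphi(d))$. As $\sum_d d^{-\theta}/\varphi(d)$ converges, we get $\sum_{\ell\le z}f(\ell)/\ell=O(\log\log z)$.
\end{proof}

\subsection{Values of $\psi$}

On squarefree integers, $\psi$ agrees with the sum of divisors function $\sigma$. The following was proved for Euler's function by Maier and Pomerance \cite{MP}. For $\sigma$, and in a sharper form, see Ford \cite[Theorems 1 and 14]{Fo}.

\begin{fact}\label{fact:ford}
There is a constant $\kappa=0.8178\ldots$ such that the number of values of $\sigma$ up to $X$ is
\[
V(X)=\frac{X}{\log X}\exp\big((\kappa+o(1))(\log_3X)^2\big).
\]
\end{fact}

We need to know that this bound survives a weight which is exponential in the number of primes. Let $\Psi$ be the set of pairs $(k,n)$ such that $n=\psi(B)$ for some squarefree $B$ with $\omega(B)=k$.

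\begin{prop}\label{prop:weighted}
For each fixed $A\ge1$,
\[
S_A(X):=\sum_{(k,n)\in\Psi,\ n\le X}A^k\le\frac{X}{\log X}\exp\big((\kappa+o(1))(\log_3X)^2\big).
\]
\end{prop}

The proof adapts the method used by Erd\H{o}s \cite{Er} and Pomerance \cite{Po} to bound the number of totients. Call a prime $\ell$ \emph{deficient} if $\Omega(\ell+1)<\frac12\log\log\ell$. The first lemma is Erd\H{o}s's, with $\ell+1$ in place of $\ell-1$.

\begin{lem}\label{lem:deficient}
The deficient primes have a convergent sum of reciprocals.
\end{lem}

\begin{proof}
Let $\sqrt X<\ell<X$ be deficient. Then $\ell+1=np$, where $\Omega(n)\le\frac12\log\log X$ and $p>X^{1/\log\log X}$ is prime. For given $n$, Brun's sieve bounds the number of $p\le 2X/n$ with $p$ and $np-1$ prime by $O\big(X(\log\log X)^3/(n\log^2X)\big)$. The sum of $1/n$ over the possible $n$ is at most
\[
2^{\frac12\log\log X}\sum_{n\le X}\frac{2^{-\Omega(n)}}{n}\ll(\log X)^{0.85}.
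\]
So there are $O(X/(\log X)^{1.1})$ deficient primes up to $X$.
\end{proof}

Let $\Sigma_A(z)$ be the sum of $A^k/n$ over the pairs $(k,n)\in\Psi$ which arise from some $B$ with all prime factors at most $z$.

\begin{lem}\label{lem:harmonic}
For each fixed $A\ge1$ and all large $z$, we have $\Sigma_A(z)\le\exp(84(\log_3z)^2)$.
\end{lem}

\begin{proof}
Suppose $\beta$ is a positive integer with $\Sigma_{A^2}(z)\le(\log z)^\beta$ for all large $z$, and put $r=14(\beta+2)$. We claim that for large $z$,
\begin{equation}\label{eq:claim}
\Sigma_A(z)\le\exp\big(2r(\log_3z)^2\big).
\end{equation}

Write $\rho=\log\log z$, and consider first the pairs with $\Omega(n)\ge r\rho/4$. Each $n$ occurs in at most $\Omega(n)+1\ll(9/8)^{\Omega(n)}$ pairs. So the sum of $1/n$ over these pairs is
\[
\ll(4/3)^{-r\rho/4}\prod_{p\le z+1}\Big(1-\frac3{2p}\Big)^{-1}\ll(\log z)^{3/2-r/14}.
\]
By the Cauchy--Schwarz inequality and the choice of $r$, they contribute $O(1)$ to $\Sigma_A(z)$.

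Define $z'$ by $\log\log z'=\rho/2$. For any other pair, $B$ has fewer than $r$ prime factors which exceed $z'$ and are not deficient. Therefore
\[
\Sigma_A(z)\le O(1)+\Sigma_A(z')\Big(1+\sum_{\ell\le z}\frac A\ell\Big)^{r}\prod_{\ell\text{ deficient}}\Big(1+\frac A\ell\Big)\ll_{A,\beta}\rho^{\,r}\,\Sigma_A(z').
\]
Iterating this at most $\log\rho/\log2$ times proves \eqref{eq:claim}.

We have $\Sigma_{A^2}(z)\le\prod_{\ell\le z}(1+A^2/\ell)$, so some $\beta$ is admissible. Then \eqref{eq:claim} shows that for every $A$, we have $\Sigma_A(z)\le\log z$ once $z$ is large. Consequently $\beta=1$ is admissible for every $A$, and \eqref{eq:claim} holds with $r=42$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Put $\Lambda=(\log_3X)^2$. The pairs arising from $B\le\sqrt X$ contribute $O(X^{2/3})$. If $B>\sqrt X$, then $B$ has a prime factor $\ell>X^{1/(2k)}$, and $n=(\ell+1)n'$ with $(k-1,n')\in\Psi$. Given $k$ and $n'$, there are $O(kX/(n'\log X))$ choices for $\ell$. Since $k\le2^{k-1}$, this gives $S_A(X)\ll_A\Sigma_{2A}(X)X/\log X$. Thus for every fixed $A$ and large $X$,
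\[
S_A(X)\le\frac{X}{\log X}\,e^{85\Lambda}.
\]
Now fix $\varepsilon>0$, and apply this with $Ae^{85/\varepsilon}$ in place of $A$. It shows that the pairs with $k>\varepsilon\Lambda$ contribute at most $X/\log X$ to $S_A(X)$. The other pairs contribute at most $(\varepsilon\Lambda+1)A^{\varepsilon\Lambda}V(X)$. The result follows from Fact~\ref{fact:ford} on letting $\varepsilon\to0$.
\end{proof}

\section{Bounds}\label{sec:bounds}

\subsection{The Remainder in the Genus Formula}

By Lemma~\ref{lem:filter}, equation \eqref{eq:light} and Lemma~\ref{lem:divides}, we may rewrite \eqref{eq:genus} as
\begin{equation}\label{eq:genus2}
12(g-1)=t\big(y\,\psi(B)-R\big),\qquad R=6\cdot2^kc'+E,
\end{equation}
where $c'=c_*\prod_{\ell\mid P}c_\ell$, and $E=(3e_2+4e_3)/t$ is an integer. Put $\eta=\delta^2/2$.

\begin{prop}\label{prop:remainder}
There is an absolute constant $A$ such that, among all groups with a given profile $\m$ and a given value of $k$, the integer $R$ takes at most
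\[
A^{j+k+1}\,\frac{y}{P\,u^{\eta}}
\]
different values.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:filter}(iv), \ref{lem:mu} and \ref{lem:star} give
\[
0\le E\le C^{j+k+1}\,yP^{-1}u^{-\delta}.
\]
Since $yP^{-1}u^{-\delta}=Pu^{1-\delta}\ge25^{-j}$, a bound of the same shape holds for the number of possible values of $E$.

Let $\mathcal D$ consist of $*$ and the heavy primes with $\gamma_\ell\ne1/\ell$. There are at most $2^j$ possibilities for $\mathcal D$, so we may fix it. Put $y_{\mathcal D}=\prod_{\ell\in\mathcal D}m_\ell$. For a heavy prime outside $\mathcal D$ we have $c_\ell=m_\ell/\ell$, while $1\le c_\ell\le m_\ell$ for $\ell\in\mathcal D$. So $c'$ takes at most $y_{\mathcal D}$ values. On the other hand, Lemmas~\ref{lem:gamma} and \ref{lem:star} give
\[
c'\le C^{j+1}\,yP^{-1}y_{\mathcal D}^{-\delta}.
\]
We may either count the pairs $(c',E)$ or bound the size of $R$. Hence the number of values of $R$ is at most
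\[
C^{j+k+1}\,\frac yP\,\min\big(y_{\mathcal D}u^{-\delta},\ y_{\mathcal D}^{-\delta}+u^{-\delta}\big).
\]
Use the first entry if $y_{\mathcal D}\le u^{\delta/2}$, and the second otherwise. As $u\ge25^{-j}$, the minimum is at most $C^{j+1}u^{-\eta}$.
\end{proof}

\subsection{The Upper Bound}

Let $x$ be large, and set
\[
X=128(x+1),\qquad L=(\log\log X)^2,\qquad Y=\exp(L^7).
\]
By \eqref{eq:zograf}, a group of genus at most $x$ satisfies $y\,t\,\psi(B)\le X$. We consider only such groups in this subsection. Call one of them \emph{typical} if $j+k\le L$ and $ut\le e^L$.

\begin{lem}\label{lem:atypical}
The groups which are not typical give $O(X/\log X)$ genera.
\end{lem}

\begin{proof}
We have $y\le X/(Bt)$. So by \eqref{eq:genus2} and Proposition~\ref{prop:remainder}, the number of genera is at most
\[
X\sum\frac{A^{j+k+1}}{P\,u^{\eta}\,B\,t},
\]
summed over the data $\m,B,(t_\ell)$ of these groups. For each term, $2^{j+k-L}+(ut/e^L)^{\eta/2}\ge1$. Insert this factor, and extend the sum to all data involving primes up to $X$. Lemma~\ref{lem:sums} bounds the result by
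\[
X\big(2^{-L}+e^{-\eta L/2}\big)(\log X)^{O(1)}\ll X/\log X.\qedhere
\]
\end{proof}

For a typical group, the inequalities $u_\ell\ge1/25$ show that
\begin{equation}\label{eq:typical}
t,\ m_*,\ \text{and every } u_\ell\ \text{ are at most } e^{5L}.
\end{equation}

\begin{lem}\label{lem:conjugacy}
For given $P$ and $B$, the typical groups $H$ fall into at most $\exp(O(L^6))$ conjugacy classes in $G$.
\end{lem}

\begin{proof}
Let $\mathcal S$ consist of the light primes and the heavy primes exceeding $125e^{5L}$. Let $\mathcal S'$ consist of $2$, $3$ and the other heavy primes. If $\ell$ lies in neither set, then $K_\ell=G_\ell$. Since $G_\ell$ is generated by pro-$\ell$ subgroups, Lemma~\ref{lem:filter}(ii) then gives $G_\ell\subset H$.

For $\ell\in\mathcal S'$, it follows from \eqref{eq:depth}, \eqref{eq:typical} and Lemma~\ref{lem:filter}(ii) that $H$ contains a principal congruence subgroup $G_\ell'\subset G_\ell$ of index $e^{O(L)}$. We may choose $G'_\ell$ independently of $H$.

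For $\ell\in\mathcal S$, let $(D_\ell,D_\ell^1)$ be $(I,I^1)$ if $\ell$ is light, and the pair given by Lemma~\ref{lem:small} if $\ell$ is heavy. After conjugating $H$, there are at most $3^L$ choices for these pairs, and we have $D_\ell^1\subset H$ and $\pr_\ell(H)\subset D_\ell$. Thus $H$ is determined by a subgroup $\overline H$ of the finite group
\[
Q=\prod_{\ell\in\mathcal S'}G_\ell/G_\ell'\ \times\ \prod_{\ell\in\mathcal S}D_\ell/D_\ell^1 .
\]
By \eqref{eq:typical}, the index of $\overline H$ is $M/\prod_{\ell\in\mathcal S}[G_\ell:D_\ell]\le\exp(O(L^2))$.

The group $Q$ has a normal subgroup $Z$ of index $\exp(O(L^2))$ which is a product of at most $L$ cyclic groups. Let $n=[Z:Z\cap\overline H]$, so that $n\le\exp(O(L^2))$. Then $\overline H$ contains the group $Z^n$ of $n$-th powers, and $|Q/Z^n|\le\exp(O(L^3))$. A group of order $N$ has at most $N^{\log N/\log2}$ subgroups. Summing over $n$ completes the proof.
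\end{proof}

\begin{cor}\label{cor:largeP}
The typical groups with $P>Y$ give $O(X/\log X)$ genera.
\end{cor}

\begin{proof}
We have $B\le X/y\le25^LX/P^2$, so there are $O(25^LX/Y)$ possible pairs $(P,B)$. Multiply by the bound of Lemma~\ref{lem:conjugacy}, and recall that $Y=\exp(L^7)$.
\end{proof}

\begin{lem}\label{lem:smallP}
The typical groups with $P\le Y$ give at most
$\frac{X}{\log X}\exp\big((\kappa+o(1))(\log_3X)^2\big)$ genera.
\end{lem}

\begin{proof}
By \eqref{eq:genus2}, the genus is determined by $\m$, $t$, $\psi(B)$ and $R$. Proposition~\ref{prop:remainder} shows that for given $\m$ and $t$, the number of genera is at most
\[
A^{j+1}\frac{y}{P\,u^\eta}\;S_A\Big(\frac{X}{yt}\Big).
\]
Here $yt=P^2ut\le Y^2e^L\le\sqrt X$. By Proposition~\ref{prop:weighted}, the last display is at most
\[
\frac{A^{j+1}}{P\,u^\eta\,t}\cdot\frac{X}{\log X}\exp\big((\kappa+o(1))(\log_3X)^2\big),
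\]
uniformly in $\m$ and $t$. By \eqref{eq:typical}, the sum of $1/t$ is $O(L)$. By Lemma~\ref{lem:sums}, the sum over $\m$ is at most $(\log Y)^{O(1)}$. The product of these is $L^{O(1)}=\exp(O(\log_3X))$, which is absorbed in the error term.
\end{proof}

Lemma~\ref{lem:atypical}, Corollary~\ref{cor:largeP} and Lemma~\ref{lem:smallP} together give the upper bound in Theorem~\ref{thm:main}.

\subsection{The Lower Bound}

Let $V_0(x)$ be the number of values $\psi(B)\le x$ with $B$ squarefree. Put $\Lambda=(\log_3x)^2$ and fix $\varepsilon>0$. Separating the squarefull part $h$ of an argument of $\sigma$ gives $V(x)\le\sum_hV_0(x/h)$.

There are $O(\sqrt z)$ squarefull integers up to $z$, and $V_0\le V$. So the terms with $h>\sqrt x$ contribute $O(x^{3/4})$. By Fact~\ref{fact:ford}, those with $e^{\varepsilon\Lambda}<h\le\sqrt x$ contribute $o(V(x))$. The others contribute $O(e^{\varepsilon\Lambda/2}V_0(x))$. Hence for large $x$,
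\[
V_0(x)\ge\frac{x}{\log x}\,e^{(\kappa-\varepsilon)\Lambda}.
\]
Since $\sum_{B\le x}2^{\omega(B)}\ll x\log x$, only $o(x/\log x)$ integers $B\le x$ have more than $4\log\log x$ prime factors. For $\Gamma_0(B)$ with $\omega(B)=k$, we have $M=\psi(B)$, $c=2^k$ and $e_2,e_3\in\{0,2^{k-1},2^k\}$. So for the remaining $B$, the difference $\psi(B)-12(g-1)$ takes $O(\log\log x)$ values. It follows that $\mathcal N(x)\gg V_0(x)/\log\log x$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:91}
The groups $K_\ell$ do not determine the genus. The curve $X_0(91)$ has $M=112$, $c=4$, $e_2=0$ and $e_3=4$. Its elliptic points correspond to the four roots $d$ of $d^2+d+1$ modulo $91$. For a cubic character $\chi$ modulo $91$, let $\Gamma_\chi\subset\Gamma_0(91)$ be the kernel of $\chi$ applied to the lower right entry. Then $\Gamma_\chi$ has $M=336$ and $c=12$. It has three elliptic points above each root with $\chi(d)=1$, and no others.

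Let $\chi_7$ and $\chi_{13}$ be cubic characters modulo $7$ and $13$. The primitive cube roots of unity are not cubes modulo either prime. So $\chi=\chi_7$ gives $e_3=0$ and $g=23$, while $\chi=\chi_7\chi_{13}$ gives $e_3=6$ and $g=21$. The two groups have the same $K_\ell$ for every $\ell$, with $t_7=3$ and $t_{13}=1$. As Lemma~\ref{lem:divides} requires, both values of $e_3$ are divisible by $3$.
\end{example}

\begin{example}
The factor $1/\ell$ in Lemma~\ref{lem:mu} cannot be improved. Let $\ell\equiv1\pmod4$, and take the normalizer of a non-split Cartan subgroup modulo $\ell$. Then $M=\ell(\ell-1)/2$ and $e_2=c=(\ell-1)/2$, so $e_2/M=1/\ell$ while the excess is bounded. Because $\sum1/\ell$ diverges, summing Proposition~\ref{prop:remainder} over all $P$ loses a power of $\log x$. This is why we count conjugacy classes when $P$ is large.
\end{example}

\begin{remark}\label{rmk:AL}
The quotient of $X_0(\ell)$ by its Atkin--Lehner involution has area proportional to $\ell+1$. Its number of elliptic points is governed by the class number of $\mathbf Q(\sqrt{-\ell})$, which is $\ell^{1/2+o(1)}$. The analogue of $e_2/M$ is then about $\ell^{-1/2}$, so the estimates of \S\ref{sec:local} fail. We do not know whether the genera of congruence subgroups still have density zero when all groups commensurable with $\SL_2(\ZZ)$ are allowed.
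\end{remark}

\end{document}
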